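\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{A short proof that strictly monotone shear flows suppress blow-up in parabolic-parabolic Patlak-Keller-Segel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the parabolic-parabolic Patlak-Keller-Segel system on $\TT\times\rr$ in a strictly monotone shear flow of large amplitude $A$. S.~He proved that the flow prevents blow-up for any mass, provided that the $x$-dependent part of the initial chemical gradient is $O(A^{-q})$ with $q>1/2$. We give a short proof of this theorem. It needs only that the $x$-dependent part of the initial chemical be at most $1/4$ in absolute value. We weight the $L^2$ energy of the density by a function of the chemical. The flow drops out of this energy, and the gradient that the flow amplifies enters only through a square with a favorable sign. The destabilizing effect of the shear therefore never has to be estimated.
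\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the parabolic-parabolic Patlak-Keller-Segel system in a shear flow,
\begin{subequations}\label{KS}
\begin{align}
&\pa_t n+Au(y)\pa_x n=\Delta n-\na\cdot(n\na c),\label{KSn}\\
&\pa_t c+Au(y)\pa_x c=\Delta c+n-c,\label{KSc}\\
&(n,c)|_{t=0}=(n_{in},c_{in}),\qquad (x,y)\in\TT\times\rr,\quad \TT=\rr/2\pi\mathbb{Z}.
\end{align}
\end{subequations}
The unknowns are the cell density $n\ge0$, whose mass $M=\norm{n}_1$ is conserved, and the concentration $c$ of a chemical that the cells produce and follow. The fluid has velocity $(Au(y),0)$ with $A>0$. In the plane and without a flow, solutions with $M<8\pi$ are global \cite{CC}, while some solutions of larger mass blow up \cite{Sch}.

For the parabolic-elliptic system, Kiselev and Xu \cite{KX} showed that strong relaxation enhancing flows, in the sense of \cite{CKRZ}, prevent blow-up. Their argument was simplified in \cite{IXZ}. Bedrossian and He \cite{BH} treated shear flows, which damp the dependence on $x$ and leave a subcritical problem in $y$.

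The parabolic-parabolic system has an additional difficulty: differentiating \eqref{KSc} in $y$ produces the large source $-Au'\pa_xc$. He \cite{He} overcame it for strictly monotone shear flows. His proof uses five bootstrap hypotheses, a four-part hypocoercivity functional, two time regimes and several Moser iterations. Zeng, Zhang and Zi \cite{ZZZ} treated the Couette flow with Navier-Stokes coupling, also under a smallness condition on the chemical that tightens as $A$ grows. Chen, Cui, Wang and Zhang \cite{CCWZ} recently removed that condition for the Couette flow. Time-dependent flows on $\TT^3$ are studied in \cite{He1,He2}. These works estimate derivatives of the chemical and balance their growth against a quantitative rate of enhanced dissipation. Our proof of He's theorem needs neither step.

We split a function into its $x$-average and the remainder,
\[
f_0(y)=\frac1{2\pi}\int_\TT f(x,y)\,dx,\qquad f_{\neq}=f-f_0 .
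\]

\begin{theorem}\label{thm}
Let $u\in C^3(\rr)$ be strictly monotone, with $u'\in W^{2,\infty}$, and suppose that $u'$ has nonzero limits at $\pm\infty$. Let $0\le n_{in}\in L^1\cap L^\infty\cap H^1$ have mass $M$, and let $c_{in}\in H^1\cap W^{1,\infty}$ satisfy
\begin{equation}\label{small}
\norm{(c_{in})_{\neq}}_\infty\le \tfrac14 .
\end{equation}
There is $A_0=A_0(u,M,\norm{n_{in}}_2,\norm{\na c_{in}}_2)$, nondecreasing in its last three arguments, such that for $A>A_0$ the solution of \eqref{KS} is global in time. Moreover, $\norm{n(t)}_2$ is bounded uniformly in $t$ and $A$.
\end{theorem}

\begin{rmk}
This contains \cite[Theorem 1]{He}. There $u$ is as above, $n_{in}\in H^1\cap W^{1,\infty}$, $c_{in}\in H^2\cap W^{1,\infty}$, and $\norm{\na(c_{in})_{\neq}}_{H^1\cap W^{1,\infty}}\le C_uA^{-q}$ with $q>1/2$. Since $\norm{(c_{in})_{\neq}}_\infty\le2\pi\norm{\pa_xc_{in}}_\infty$, condition \eqref{small} then holds for $A\ge1+(8\pi C_u)^2$.

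Nonnegativity and finite mass are standing assumptions in \cite{He}, although they are not repeated in the statement of the theorem. The threshold obtained there also depends on $M$; see the constant $C_{2,\infty}$ in Section 2 of that paper and the zero mode estimate in its Section 5.
\end{rmk}

\begin{rmk}
The proof has two halves. If $n$ is bounded in $L^2$, a strong shear makes $c_{\neq}$ small in $L^\infty$. If $c_{\neq}$ is small in $L^\infty$, the functional
\[
\FF=\int\frac{n^2}{\sin(1+c_{\neq})}
\]
bounds $n$ in $L^2$, whatever the value of $A$.

Functionals of the form $\int n^p\phi(c)$ are a known tool in chemotaxis. See \cite{CPZ,Win10}, and especially Tao \cite{Tao} and Baghaei and Khelghati \cite{BK}, who use them for consumption models in which the signal is small by the maximum principle. Winkler \cite{Win17} uses them in the presence of a fluid. Our contribution is to place the weight on $c_{\neq}$ and to let the shear supply the smallness. Controlling the zero mode by the mass, and using Nash's inequality, follows \cite{BH,He}. An anisotropic estimate like \eqref{trace} is also used in \cite{CCWZ}.
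\end{rmk}

\begin{rmk}
We allow $u'$ to vanish at some points. On the other hand, the proof in \cite{He} yields along the way a decay rate for the nonzero modes and $A$-independent bounds for $n$ and $\na c$ in $L^\infty$. These are not part of its main theorem, and we do not recover them.
\end{rmk}

\subsection{Notations}
Unless another domain is indicated, integrals and the norms $\norm{\cdot}_p$ are taken over $\TT\times\rr$. We write $\widehat f_k(y)=\frac1{2\pi}\int_\TT e^{-ikx}f\,dx$ and $D_t=\pa_t+Au(y)\pa_x$. The solution operator of $D_tf=\Delta f$ is denoted by $S(t)$. It commutes with $f\mapsto f_{\neq}$ and is a contraction on every $L^p$.

Section 2 reduces the theorem to three estimates, which are proved in Sections 3, 4 and 5. The appendix contains the routine local theory.

\section{Bootstrap}

We begin by fixing the class of solutions. The following lemma is proved in the appendix.

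\begin{lem}\label{lem:local}
For every $A>0$ and data as in Theorem \ref{thm}, the system \eqref{KS} has a unique maximal solution on an interval $[0,T_{\max})$ such that, for all $T<T_{\max}$,
\[
n\in L^\infty(0,T;L^1\cap L^\infty),\qquad c\in L^\infty(0,T;W^{1,\infty}),\qquad n,c\in C([0,T];H^1)\cap L^2(0,T;H^2).
\]
It satisfies $n\ge0$ and $\norm{n(t)}_1=M$. If $T_{\max}<\infty$, then $\sup_{t<T_{\max}}\norm{n(t)}_2=\infty$.
\end{lem}

Averaging \eqref{KSc} in $x$ gives
\begin{subequations}
\begin{align}
\pa_tc_0&=\pa_y^2c_0-c_0+n_0,\label{c0}\\
D_tc_{\neq}&=\Delta c_{\neq}-c_{\neq}+n-n_0.\label{cneq}
\end{align}
\end{subequations}
We do not decompose the equation for $n$. Define the constants
\begin{equation}\label{constants}
K=2(\norm{\na c_{in}}_2+M)^2+M,\qquad \rho^2=36K^2+18,\qquad R=1+2\norm{n_{in}}_2+\rho^2M .
\end{equation}
There is a single bootstrap hypothesis: for some $T_\star<T_{\max}$,
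\begin{equation}\label{H}
\norm{n(t)}_2\le2R\qquad\text{for all }t\in[0,T_\star].
\end{equation}

\begin{pro}\label{prop}
There is $A_0=A_0(u,R)$, nondecreasing in $R$, such that if $A>A_0$ and \eqref{H} holds, then on $[0,T_\star]$
\begin{subequations}
\begin{align}
\norm{c_{\neq}(t)}_\infty&\le\tfrac12,\label{C1}\\
\int_\rr\big(2|\pa_yc_0|^2+n_0\big)\,dy&\le K,\label{C2}\\
\norm{n(t)}_2&\le R.\label{C3}
\end{align}
\end{subequations}
\end{pro}

\begin{proof}[Proof of Theorem \ref{thm}]
The function $\norm{n(t)}_2$ is continuous and starts below $R$. By \eqref{C3} there is no first time at which it equals $2R$. Hence \eqref{H} and \eqref{C3} hold for every $T_\star<T_{\max}$, and Lemma \ref{lem:local} gives $T_{\max}=\infty$.
\end{proof}

\section{Enhanced dissipation estimate \eqref{C1}}

For $\lambda\in\rr$, let $U_\lambda(t)$ be the solution operator of
\begin{equation}\label{g}
\pa_tg=g''-i\lambda u(y)g,\qquad y\in\rr,
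\end{equation}
where primes denote $y$-derivatives. Set
\[
\theta_A(t)=\sup_{|\lambda|\ge A}\norm{U_\lambda(t)}_{L^2(\rr)\to L^2(\rr)} .
\]
The energy identity $\frac{d}{dt}\norm{g}_{L^2(\rr)}^2=-2\norm{g'}_{L^2(\rr)}^2$ shows that $\theta_A(t)\le1$ and that $\theta_A$ is nonincreasing in $t$.

We need only the following qualitative statement. Results of this kind are well known, often with sharp rates; see \cite{CKRZ,BCZ,Wei}. The proof below uses a finite-difference analogue of the cross term in hypocoercivity \cite{Vil,BCZ}.

\begin{lem}\label{lem:ED}
For each $t>0$, $\theta_A(t)\to0$ as $A\to\infty$.
\end{lem}

\begin{proof}
In this proof $\norm{\cdot}$ is the norm of $L^2(\rr)$. Let $g$ solve \eqref{g} with $\norm{g(0)}=1$. By density we may take $g(0)\in C_c^\infty$, so that $g$ is a classical solution that decays rapidly in $y$. By the energy identity, $\norm{g}$ is nonincreasing and $\int_0^\infty\norm{g'}^2dt\le\frac12$.

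Fix $h>0$ and put
\[
g_h(y)=g(y+h),\qquad a(y)=\frac1{u(y+h)-u(y)} .
\]
The denominator is continuous, never vanishes, and has nonzero limits at $\pm\infty$. Its derivative is bounded. Hence $b=\sup|a|+\sup|a'|$ is finite and depends only on $u$ and $h$. Using \eqref{g} and integrating by parts,
\[
\frac{d}{dt}\int_\rr a\,g_h\bar g\,dy=-i\lambda\int_\rr g_h\bar g\,dy-\int_\rr\Big(2a\,g_h'\bar g'+a'\big(g_h'\bar g+g_h\bar g'\big)\Big)dy .
\]
The last integral is at most $b(\norm{g}^2+3\norm{g'}^2)$ in modulus, and $|\int_\rr a\,g_h\bar g\,dy|\le b$. Integration in time gives
\[
\Big|\int_0^t\!\!\int_\rr g_h\bar g\,dy\,ds\Big|\le\frac{b(t+4)}{|\lambda|}.
\]
On the other hand,
\[
\norm{g}^2=\operatorname{Re}\int_\rr g_h\bar g\,dy+\tfrac12\norm{g_h-g}^2\le\operatorname{Re}\int_\rr g_h\bar g\,dy+\tfrac{h^2}2\norm{g'}^2 .
\]
Therefore
\[
t\norm{g(t)}^2\le\int_0^t\norm{g}^2ds\le\frac{b(t+4)}{|\lambda|}+\frac{h^2}4 .
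\]
Thus $\limsup_{A\to\infty}t\,\theta_A(t)^2\le h^2/4$, and $h>0$ is arbitrary.
\end{proof}

Since the potential in \eqref{g} is purely imaginary, $|g|$ is a subsolution of the heat equation. So $|U_\lambda(t)g|\le e^{t\pa_y^2}|g|$, and in particular $\norm{U_\lambda(t/2)}_{L^2(\rr)\to L^\infty(\rr)}\le t^{-1/4}$. Now write
\[
S(t)f_{\neq}=\sum_{k\ne0}e^{ikx-k^2t}\,U_{Ak}(t/2)\,U_{Ak}(t/2)\widehat f_k .
\]
By the Cauchy-Schwarz inequality, Parseval's identity and $\sum_{k\neq0}e^{-2k^2t}\le(\pi/2t)^{1/2}$,
\[
\norm{S(t)f_{\neq}}_\infty\le t^{-1/4}\theta_A(t/2)\sum_{k\ne0}e^{-k^2t}\norm{\widehat f_k}_{L^2(\rr)}\le t^{-1/2}\theta_A(t/2)\norm{f}_2 .
\]
Duhamel's formula for \eqref{cneq}, together with \eqref{small} and \eqref{H}, gives
\[
\norm{c_{\neq}(t)}_\infty\le\tfrac14+2R\,\kappa(A),\qquad \kappa(A):=\int_0^\infty e^{-s}s^{-1/2}\theta_A(s/2)\,ds .
\]
The function $\kappa$ depends only on $u$ and is nonincreasing. It tends to $0$ by Lemma \ref{lem:ED} and dominated convergence. We set $A_0=\inf\{A>0:\kappa(A)\le1/(8R)\}$, and \eqref{C1} follows. This is the only place where $A$ has to be large.

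\section{Zero mode estimate \eqref{C2}}

Take the Fourier transform of \eqref{c0} in $y$. The transform of $n_0$ is bounded by $\norm{n_0}_{L^1(\rr)}\le M$. Hence the part of $c_0$ generated by $n_0$ has transform bounded by
\[
M\int_0^te^{-(1+\xi^2)s}\,ds\le\frac{M}{1+\xi^2}.
\]
By Plancherel's theorem,
\[
\norm{\pa_yc_0(t)}_{L^2(\rr)}\le\norm{\pa_y(c_{in})_0}_{L^2(\rr)}+M\Big(\frac1{2\pi}\int_\rr\frac{\xi^2\,d\xi}{(1+\xi^2)^2}\Big)^{1/2}\le\norm{\na c_{in}}_2+M .
\]
With the definition of $K$, this proves \eqref{C2}.

\section{Uniform $L^2$ control \eqref{C3}}

\subsection{The weighted energy identity}
Put
\[
\psi=\sin(1+c_{\neq}),\qquad \varphi=\cos(1+c_{\neq}),\qquad w=\frac n\psi,\qquad \FF=\int\frac{n^2}{\psi}=\int\psi w^2 .
\]
By \eqref{C1}, $1+c_{\neq}$ takes values in $[\frac12,\frac32]\subset(0,\frac\pi2)$, so that
\begin{equation}\label{psi}
\tfrac13\le\psi\le1,\qquad 0\le\varphi\le1 .
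\end{equation}
Since the flow preserves area,
\[
\frac{d\FF}{dt}=\int D_t\Big(\frac{n^2}\psi\Big)=\int 2w\,D_tn-\int\varphi w^2D_tc_{\neq}.
\]
This is justified because, by Lemma \ref{lem:local}, $n$ and $c_{\neq}$ are bounded and belong to $H^1_tL^2$ in the coordinates $(x-Atu(y),y)$, where $D_t$ becomes $\pa_t$.

In the first integral we use \eqref{KSn}, $n=\psi w$ and $\na n=\psi\na w+\varphi w\na c_{\neq}$:
\begin{align*}
\int2w\,D_tn&=-2\int\na w\cdot(\na n-n\na c)\\
&=\int\Big(-2\psi|\na w|^2+2(\psi-\varphi)\,w\na w\cdot\na c_{\neq}+2\psi w\,\pa_yw\,\pa_yc_0\Big).
\end{align*}
In the second we use \eqref{cneq} and $\na\varphi=-\psi\na c_{\neq}$:
\[
-\int\varphi w^2D_tc_{\neq}=\int\Big(2\varphi\,w\na w\cdot\na c_{\neq}-\psi w^2|\na c_{\neq}|^2+\varphi w^2(c_{\neq}+n_0-n)\Big).
\]
Adding the two and completing the square, we obtain
\begin{equation}\label{identity}
\frac{d\FF}{dt}+\int\psi|\na w|^2+\int\psi\,|\na w-w\na c_{\neq}|^2+\int\varphi w^2n
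=\int2\psi w\,\pa_yw\,\pa_yc_0+\int\varphi w^2(n_0+c_{\neq}).
\end{equation}
The amplitude $A$ does not appear in \eqref{identity}. The term containing $\na c_{\neq}$ and the cubic term $\varphi w^2n$ are both nonnegative, and we discard them.

\subsection{Closing the estimate}
Let $V=2|\pa_yc_0|^2+n_0$, which does not depend on $x$. We have
\[
2\psi w\,\pa_yw\,\pa_yc_0\le\tfrac12\psi|\na w|^2+2\psi w^2|\pa_yc_0|^2 .
\]
So \eqref{identity}, \eqref{psi}, \eqref{C1} and $\FF\le\norm{w}_2^2$ give
\begin{equation}\label{ineq}
\frac{d\FF}{dt}+\FF\le-\tfrac16\norm{\na w}_2^2+\int Vw^2+\tfrac32\norm{w}_2^2 .
\end{equation}
Apply the inequality $\sup_\rr|m|\le\frac12\int_\rr|m'|\,dy$ to $m(y)=\int_\TT w^2dx$. With \eqref{C2}, this gives
\begin{equation}\label{trace}
\int Vw^2\le K\sup_y\int_\TT w^2dx\le K\norm{w}_2\norm{\pa_yw}_2\le\tfrac1{12}\norm{\na w}_2^2+3K^2\norm{w}_2^2 .
\end{equation}
Finally we use Nash's inequality in the form
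\begin{equation}\label{nash}
\rho^2\norm{w}_2^2\le\norm{\na w}_2^2+\rho^4\norm{w}_1^2\qquad(\rho\ge1).
\end{equation}
To see it, split Plancherel's formula on $\mathbb Z\times\rr$ at $k^2+\xi^2=\rho^2$. The high frequencies contribute at most $\rho^{-2}\norm{\na w}_2^2$ to $\norm{w}_2^2$. The low frequencies form a set of measure at most $2\rho(2\rho+1)\le6\rho^2$, so they contribute at most $6\rho^2(2\pi)^{-2}\norm{w}_1^2$.

Since $\rho^2=12(3K^2+\frac32)$ and $\norm{w}_1\le3M$, the estimates \eqref{ineq}--\eqref{nash} combine to give
\[
\frac{d\FF}{dt}+\FF\le\tfrac1{12}\big(\rho^2\norm{w}_2^2-\norm{\na w}_2^2\big)\le\rho^4M^2 .
\]
Therefore
\[
\norm{n(t)}_2^2\le\FF(t)\le\max\{\FF(0),\rho^4M^2\}\le\max\{3\norm{n_{in}}_2^2,\rho^4M^2\}\le R^2 .
\]
This is \eqref{C3}, and Proposition \ref{prop} is proved. \qed

\appendix
\section{Appendix}

We prove Lemma \ref{lem:local} by the usual fixed point argument. Here $A$ is fixed, and constants may depend on $A$, $u$ and a finite time horizon $T$.

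\medskip\noindent\textbf{Linear estimates.}
In the area-preserving coordinates $(z,y)=(x-Atu(y),y)$, the operator $D_t-\Delta$ becomes
\[
\pa_t-\pa_z^2-(\pa_y-Atu'\pa_z)^2 .
\]
On $[0,T]$ it is uniformly parabolic with bounded Lipschitz coefficients. We use two classical facts about such operators.
\begin{enumerate}
\item[(i)] The fundamental solution on $\rr^2$ satisfies $|\na_\zeta^jZ(\zeta,t;\zeta',0)|\le Ct^{-1-j/2}e^{-|\zeta-\zeta'|^2/(Ct)}$ for $j=0,1$ and $0<t\le T$ \cite[Ch.~IV, \S13]{LSU}.
\item[(ii)] Data in $L^2$ and a source in $L^2_tH^{-1}$ give a unique solution in $C_tL^2\cap L^2_tH^1$ \cite[Ch.~3]{LM}.
\end{enumerate}
Periodize (i) in $z$ and apply Young's inequality. Since the adjoint of $S(t)$ is obtained by changing the sign of $A$, we get
\begin{equation}\label{smooth}
\norm{\na S(t)f}_q+\norm{S(t)\na f}_q\le Ct^{-\frac12-\frac1p+\frac1q}\norm{f}_p,\qquad1\le p\le q\le\infty,\quad 0<t\le T.
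\end{equation}
The derivative $\pa_x$ commutes with $D_t$, and $D_t\pa_y=\pa_yD_t-Au'\pa_x$. This has two consequences. First, $\norm{\na S(t)f}_p\le C\norm{\na f}_p$ by Duhamel's formula. Second, by (ii) applied to the derivatives, data in $H^1$ and a source in $L^2_tL^2$ give a solution in $C_tH^1\cap L^2_tH^2$.

\medskip\noindent\textbf{Existence and uniqueness.}
We solve
\begin{equation}\label{mild}
\begin{aligned}
c(t)&=e^{-t}S(t)c_{in}+\int_0^te^{s-t}S(t-s)n(s)\,ds,\\
n(t)&=S(t)n_{in}-\int_0^tS(t-s)\na\cdot(n\na c)(s)\,ds
\end{aligned}
\end{equation}
for $n\in X=L^\infty(0,\tau;L^1\cap L^\infty)$, with $\tau\le1$. By \eqref{smooth} with $p=q$, the first formula gives
\[
\norm{\na c}_{L^\infty_tL^\infty}\le C\big(\norm{\na c_{in}}_\infty+\tau^{1/2}\norm{n}_X\big),
\]
and the integral in the second has $X$-norm at most $C\tau^{1/2}\norm{n}_X\norm{\na c}_{L^\infty_tL^\infty}$. The corresponding bounds hold for differences. The contraction principle gives a unique solution for a time $\tau$ that depends on the data only through $\norm{n_{in}}_{L^1\cap L^\infty}$ and $\norm{\na c_{in}}_\infty$. Thus $T_{\max}<\infty$ forces $\norm{n}_{L^1\cap L^\infty}+\norm{\na c}_\infty$ to be unbounded.

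\medskip\noindent\textbf{Regularity, sign and mass.}
The first formula in \eqref{mild} shows that $c$ is bounded. Since $n$ and $n\na c$ lie in $L^2_tL^2$, we have $c\in C_tH^1\cap L^2_tH^2$ and $n\in L^2_tH^1$. Then $\na\cdot(n\na c)\in L^2_tL^2$, and so $n\in C_tH^1\cap L^2_tH^2$.

Testing \eqref{KSn} with the negative part $n_-$ gives $\frac d{dt}\norm{n_-}_2^2\le\frac12\norm{\na c}_\infty^2\norm{n_-}_2^2$, so $n\ge0$. The operator $S(t)$ preserves integrals, so integrating the second formula in \eqref{mild} gives $\int n(t)=M$.

\medskip\noindent\textbf{Continuation.}
Suppose that $T_{\max}<\infty$ and that $n$ is bounded in $L^2$ on $[0,T_{\max})$. Apply \eqref{smooth} alternately to the two formulas in \eqref{mild}, with
\[
(p,q)=(2,4),\quad(\tfrac43,3),\quad(3,\infty),\quad(3,\infty).
\]
In each case the power of $t$ is integrable. We find in turn that $\norm{\na c}_4$, $\norm{n}_3$, $\norm{\na c}_\infty$ and $\norm{n}_\infty$ are bounded on $[0,T_{\max})$. As the mass is constant, this contradicts $T_{\max}<\infty$. \qed

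\begin{rmk}
The extra regularity of the data in \cite{He} also persists. Once $n$ and $\na c$ are bounded, differentiating \eqref{mild} gives a linear Volterra system for $(\na n,\na^2c)$. By \eqref{smooth}, its kernel has norm $O((t-s)^{-1/2})$ on $L^2$ and on $L^\infty$. So if $(\na n,\na^2c)$ lies initially in $L^2$, or in $L^2\cap L^\infty$, it stays bounded in that space on every compact subinterval of $[0,T_{\max})$.
\end{rmk}

\end{document}
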